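\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\def\R{\mathbb R}
\def\ind{\mathbf 1}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\sa{\mathsf a}
\def\sfb{\mathsf b}
\def\sd{\mathsf d}
\def\dd{\mathrm d}
\def\inj{\mathrm{inj}}
\def\dist{\operatorname{dist}}
\def\toinp{\stackrel{\mathrm p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Time evolution of dense graph limits under local dynamics on the $n^3$ timescale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random graphs that evolve by a local rule: at each step $k$ random vertices are chosen and the graph they span is rewritten. For $O(n^2)$ steps such a process is known to follow a deterministic flow on graphons. We determine what happens after this flow has come to rest at an exponentially attracting family of equilibria. On the $n^3$ timescale the vertices perform McKean--Vlasov diffusions in a finite-dimensional space. If the equilibria are bounded away from $0$ and $1$, the graph converges to a second deterministic flow. We assume neither a conservation law nor reversibility. The slow variables are the degrees of a vertex into the classes of a weakly regular partition, and their drift contains a three-vertex term which is invisible on the $n^2$ timescale. We compute the limit in three examples. In one of them the vertices of a simple graph, which carry no labels, perform Brownian motions on a sphere.
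\end{abstract}

\section{Introduction}

We study a random graph $X_n(T)$ on $n$ vertices which evolves by a \emph{local rule}. In one step we pick $k$ vertices uniformly, look at the graph $F$ that they span, and replace it by $H$ with probability $R(F,H)$. These are the \emph{flip processes} of Garbe, Hladk\'y, \v{S}ileikis and Skerman \cite{GHSS}. We also allow directed edges, coloured edges and bounded multiplicities.

We describe the evolution in the language of dense graph limits \cite{LS,Lov}. A sequence of graphs converges if the density of every fixed subgraph converges, and its limit is represented by a \emph{graphon}. It is shown in \cite{GHSS} that every rule defines a flow $\varphi_t$ on graphons such that $X_n(0)\to W$ implies
\begin{equation}\label{fast}
X_n(t n^2)\toinp \varphi_tW,\qquad n\to\infty .
\end{equation}
As its authors point out, this theory does not capture later times.

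The process need not be at rest when the flow is. R\'ath \cite{Rath} found a second timescale in the edge reconnecting model, a multigraph rewired by preferential attachment. There the edges reach equilibrium in order $n^2$ steps, while the degrees diffuse in order $n^3$ steps and carry the limit object with them. His proof uses the fact that the degrees form a Markov chain of their own. R\"ollin and Zhang \cite{RZ} proved process-level limits for related dynamics of the configuration model. Other slowly moving graph limits have been obtained by building vertex types or a relaxation step into the model \cite{AHR1,AHR2,APST}. The equation-free approach to networks \cite{BRRK,HK} assumes that closed equations for a few coarse variables exist much more generally. For a general rule, however, the degrees are neither Markov nor slow. To our knowledge the slow variables had not been identified, and no limit theorem was available.

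\medskip

Our main results give such a theorem for every rule with a \emph{stable} family of equilibria. Roughly, this means that near the family the speed of the flow halves in bounded time and each pair of vertices forgets its state.
\begin{itemize}
\item An equilibrium is determined, in a Lipschitz way, by boundedly many numbers per vertex, namely its degrees $Z$ into the classes of a weakly regular partition.
\item On the $n^3$ timescale these coordinates solve a closed equation
\[ \dd Z_s=\sfb(Z_s,\nu_s)\,\dd s+\sa(Z_s,\nu_s)^{1/2}\,\dd B_s, \]
where $\nu_s$ is the joint law of the class of the vertex and $Z_s$. We give formulas for $\sa$ and $\sfb$ (Theorem \ref{thm_diffusion}).
\item If the equilibria are bounded away from $0$ and $1$, the solution is unique and
\begin{equation}\label{slow}
X_n(sn^3)\toinp \hat W_s,\qquad \lim_{s\to0_+}\hat W_s=\lim_{t\to\infty}\varphi_tW,
\end{equation}
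for as long as $\hat W_s$ stays in the stable region (Theorem \ref{thm_graphon}).
\end{itemize}
Theorem \ref{thm_examples} computes the limit for three rules. The first has every constant graphon as an equilibrium, yet its edge density grows logistically. The second is a link-copying rule on directed graphs, for which we obtain interacting Wright--Fisher diffusions from every convergent initial sequence. Under the third, a simple graph behaves like a random geometric graph on a sphere whose points perform independent Brownian motions.

Our alphabet of edge states is finite, so the theorem of \cite{Rath} is not a special case of ours. The second example is its analogue in our setting.

\medskip

The proof follows the process through the map $\Phi=\lim_{t\to\infty}\varphi_t$. This device is due to Katzenberger \cite{Kat} in finite dimensions; see \cite{Fun} for a stochastic PDE. Here the dimension grows with $n$, and the adjacency matrix is in general far from every equilibrium entry by entry. Three ideas deal with this.
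\begin{itemize}
\item We let the vertices have complex weights and show that $\Phi$ is holomorphic in them. A vertex of weight zero has no influence, so the Schwarz lemma gives a factor $1/n$ for each vertex involved in a change. This replaces all estimates on higher derivatives of $\Phi$.
\item The $1/n$ correction to the generator is a three-vertex term plus a commutator with the generator of the flow. Applied to $\Phi$ at an equilibrium, both halves of the commutator vanish.
\item The weak regularity lemma of Frieze and Kannan \cite{FK} provides finitely many determining modes, in the spirit of \cite{FP}.
\end{itemize}

Section \ref{sec_notation} contains the definitions and the precise statements. Section \ref{sec_analytic} studies $\Phi$, and Section \ref{sec_bounds} bounds its increments along the process. Sections \ref{sec_thm1}, \ref{sec_thm2} and \ref{sec_thm3} prove the three theorems.

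\section{Notations, definitions, theorems}\label{sec_notation}

We define the model in Subsection \ref{sub_model}, the flow in Subsection \ref{sub_kernels} and our hypotheses in Subsection \ref{sub_stable}. The theorems are stated in Subsections \ref{sub_statements} and \ref{sub_examples}.

\subsection{The model}\label{sub_model}

Fix a finite alphabet $\Sigma$ with an involution $a\mapsto\bar a$. A \emph{graph} on $[n]=\{1,\dots,n\}$ assigns a letter $G(i,j)$ to each ordered pair of distinct vertices, with $G(j,i)=\overline{G(i,j)}$. Simple graphs correspond to $\Sigma=\{0,1\}$ with the identity, and directed graphs to $\Sigma=\{0,1\}^2$ with the swap. Let $\cA_n$ be the set of graphs on $[n]$. For an injection $v:[k]\to[n]$ let $G[v]\in\cA_k$ be the induced graph.

A \emph{rule} of order $k\geq2$ is a pair of functions $R,R':\cA_k\times\cA_k\to\R$ with $R+R'/n\ge0$ for large $n$. The weak perturbation $R'$ plays the role of the parameter $\kappa$ in \cite{Rath}. In the Markov chain $(X_n(T))_{T\ge0}$, for each $v$ and $H$, the induced graph $F=X_n(T)[v]$ is replaced by $H$ at rate
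\[ n^{-k}\left(R(F,H)+R'(F,H)/n\right). \]
We call this a \emph{move on $v$}. If the row sums of the rule are at most $1$, this is the discrete-time process run by a Poisson clock whose intensity tends to $1$. We write $G_t=X_n(tn^2)$ and denote the generator of $G_t$ by $\cL$.

\subsection{Kernels and the fast flow}\label{sub_kernels}

A \emph{kernel} $(S,w,W)$, or briefly $W$, consists of a finite set $S$, a probability vector $w$ on $S$, and a map $W:S\times S\to\R^\Sigma$ with
\begin{equation}\label{linear}
\sum_aW(x,y)(a)=1,\qquad W(y,x)(\bar a)=W(x,y)(a).
\end{equation}
Points of weight zero are allowed. The kernel is \emph{proper} if $W\ge0$. We use the $\ell^1$ norm $|\cdot|$ on $\R^\Sigma$, put $\|U\|=\max_{x,y\in S}|U(x,y)|$, and write $\|\cdot\|_2$ for $L^2$ norms with respect to $w$. The \emph{distance} of two kernels on the same set is $\|w-w'\|_1+\|W-W'\|$.

A graph is a proper kernel with $S=[n]$ and $w\equiv1/n$: letters are read as unit vectors, and $G(i,i)$ is the uniform distribution on $\Sigma$. A \emph{splitting} of $(S,w,W)$ is its pullback along a surjection $S'\to S$, with any weights $w'$ whose image is $w$.

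A \emph{graphon} is defined like a proper kernel, with a standard probability space in place of $(S,w)$. We identify graphons with the same subgraph densities. Convergence of these densities is metrized by the cut distance $\delta_\square$, which is at most the $L^2$ distance. For this fact, the counting lemma and the weak regularity lemma see \cite[Chapters 9--11]{Lov}. The proofs apply letter by letter to any $\Sigma$.

For $z\in S^k$ and $F\in\cA_k$ put $W[z](F)=\prod_{i<j}W(z_i,z_j)(F(i,j))$. For $m\in\{2,3\}$, $x\in S^m$ and $J\in\cA_m$ define
\begin{equation}\label{Vm}
V_m(W;x)(J)=\sum_{\iota,F,H}R(F,H)\big(\ind[H[\iota]=J]-\ind[F[\iota]=J]\big)
\sum_{z:\,z\circ\iota=x}W[z](F)\prod_{l\notin\iota([m])}w(z_l),
\end{equation}
where $\iota$ runs over the injections $[m]\to[k]$. Informally, $V_m$ is the rate at which the law of the graph on $m$ given vertices is changed by the moves that contain all of them.

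Put $V=V_2$, and let $V'$ be the same expression with $R'$ in place of $R$. Taking out the factor that belongs to the pair $(x,y)$ gives
\begin{equation}\label{VQ}
V(W;x,y)=W(x,y)\,Q(W;x,y),
\end{equation}
where $Q$ is a $\Sigma\times\Sigma$ matrix with zero row sums. For proper $W$ it is a Markov generator.

The \emph{fast flow} $\varphi_t$ solves $\dot W=V(W)$ with $w$ fixed. It preserves \eqref{linear} and properness. On graphons, with integrals in place of sums, it is the flow in \eqref{fast}. An \emph{equilibrium} is a kernel with $V=0$ on all of $S\times S$. We put $\Phi(W)=\lim_{t\to\infty}\varphi_tW$ when the limit exists.

\subsection{Stable families and charts}\label{sub_stable}

\begin{definition}\label{def_stable}
A class $\cE$ of proper equilibria, closed under splitting, is \emph{stable} if there are $t_0,\delta>0$ such that for every $K\in\cE$:
\begin{enumerate}
\item[(S1)] $\|V(\varphi_{t_0}W)\|\le\frac12\|V(W)\|$ for all kernels $W$ within distance $\delta$ of $K$;
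\item[(S2)] $|\mu\, e^{t_0Q(K;x,y)}|\le\frac12|\mu|$ for all $x,y$ and all $\mu\in\R^\Sigma$ with sum zero.
\end{enumerate}
It is \emph{nondegenerate} if the numbers $K(x,y)(a)$, $K\in\cE$, are bounded away from $0$. It is \emph{full} in an open set $\cO$ of graphons if it contains every proper equilibrium which is within distance $\delta$ of $\cE$ and whose graphon lies in $\cO$. A sequence of graphs $(B_n)$ is \emph{attracted} to $\cE$ if $\lim_{t\to\infty}\limsup_n\dist(\varphi_tB_n,\cE)=0$.
\end{definition}

All of these conditions concern the deterministic equation \eqref{VQ} only.

A \emph{labelling} is a map $g$ from $S$ to the closed unit ball of $\R^N$. The \emph{coordinates} of a point $x$ of a labelled kernel $K$ are
\[ Z_x=\sum_yw(y)\,K(x,y)\otimes g_y\in\R^\Sigma\otimes\R^N . \]
Let $\nu$ be the law of $(g_x,Z_x)$ under $w$, and let $\sd$ be the quadratic Wasserstein distance. If the labels are standard basis vectors, then $g$ is a partition and $Z_x$ lists the degrees of $x$ into its classes.

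\begin{definition}\label{def_chart}
A \emph{chart} is a class $\cC$ of labelled members of $\cE$ for which there is a single Lipschitz function $\chi$ with $K(x,y)=\chi(Z_x,Z_y,\nu)$ for all members of $\cC$ and all $x,y$.
\end{definition}

Charts always exist, by Lemma \ref{lem_chart}. The labels are only used to observe the process; the rule does not see them.

\subsection{Statements of Theorem \ref{thm_diffusion} and Theorem \ref{thm_graphon}}\label{sub_statements}

We first describe the motion of the vertices.

\begin{theorem}\label{thm_diffusion}
Let $\cC$ be a chart of a stable family $\cE$. There are bounded Lipschitz functions $\sfb(z,\nu)$ and $\sa(z,\nu)$, given on $\cC$ by \eqref{drift} and \eqref{cov}, with the following properties.

Let $X_n(0)$ be attracted to $\cE$ and let its vertices have labels $g^n_i$. Assume that, with probability tending to $1$, the labelled kernel $K^n_s=\Phi(X_n(sn^3))$ exists and belongs to $\cC$ for all $s\le s_0$. Denote its coordinates by $Z^n_i(s)$, and assume that the associated laws $\nu^n_s$ satisfy $\nu^n_0\to\nu_0$.
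\begin{enumerate}[(i)]
\item The empirical measures of the paths $(g^n_i,Z^n_i(\cdot))$, $i\in[n]$, are tight. Every limit point is almost surely the law of a weak solution on $[0,s_0]$ of
\begin{equation}\label{MV}
\dd Z_s=\sfb(Z_s,\nu_s)\,\dd s+\sa(Z_s,\nu_s)^{1/2}\,\dd B_s,\qquad \nu_s=\mathrm{Law}(g,Z_s).
\end{equation}
\item If all these solutions have the same marginals $\nu_s$, then $X_n(sn^3)$ converges in probability to the graphon $\chi(\cdot,\cdot,\nu_s)$ with underlying measure $\nu_s$. The convergence is uniform on compact subsets of $(0,s_0]$.
\item If $\cE$ is nondegenerate, then $\sa^{1/2}$ can be taken Lipschitz, and the solution of \eqref{MV} is unique. In this case, if $Z^n_i(0)$ converges for each $i\le m$, then these $m$ paths converge jointly to independent solutions of the equation with the given $(\nu_s)$.
\end{enumerate}
\end{theorem}

The next theorem describes the limit object and has no assumption about charts.

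\begin{theorem}\label{thm_graphon}
Let $\cE$ be stable, nondegenerate and full in $\cO$. Assume that $X_n(0)\to W$ and that $X_n(0)$ is attracted to $\cE$. Then the graphon $\hat W_0=\lim_{t\to\infty}\varphi_tW$ exists.

If $\hat W_0\in\cO$, there are $s^*\in(0,\infty]$ and a continuous curve $(\hat W_s)_{0\le s<s^*}$ in $\cO$ such that
\[ X_n(sn^3)\toinp\hat W_s\qquad\text{uniformly on compact subsets of }(0,s^*). \]
The curve depends on the initial graphs only through $\hat W_0$. If $s^*<\infty$, then $\delta_\square(\hat W_s,\cO^c)\to0$ as $s\to s^*$. On successive time intervals the curve is given by \eqref{MV} in one fixed chart, whose labellings are partitions.
\end{theorem}

Here is the heuristic picture. Since $\Phi$ is constant along the flow, the leading term of $\cL\Phi$ vanishes. In $n^3$ steps a given vertex takes part in order $n^2$ moves, each of which shifts its coordinates by order $1/n$. This produces the diffusion. The moves containing three given vertices keep the pairs among them correlated at order $1/n$, whereas the flow treats them as independent. This produces a drift, expressed through $V_3$, even when $R'=0$.

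\subsection{Three examples}\label{sub_examples}

On simple graphs we identify $W(x,y)$ with the edge probability $W(x,y)(1)$.

\begin{theorem}\label{thm_examples}
\begin{enumerate}[(a)]
\item On simple graphs take $k=4$, $R'=0$, and the following rule: if $34$ is an edge, then at rate $1$ the pair $12$ copies the state of the pair $13$. If $X_n(0)=G(n,p_0)$ with $0<p_0<1$, then for all $s>0$ the graph $X_n(sn^3)$ converges in probability to the constant graphon $p_s$, where $\dot p_s=2p_s(1-p_s)$.

\item On directed graphs write $X_{ij}$ for the indicator of the arc $i\to j$. Take $k=3$, $\alpha>0$ and $\beta,\kappa_0,\kappa_1\ge0$. Set $X_{13}:=X_{23}$ at rate $\alpha+\beta X_{12}$, and set $X_{13}:=e$ at rate $\kappa_e/n$ for $e=0,1$. Let $X_n(0)\to W$ be any convergent sequence. For all $s>0$ the graph $X_n(sn^3)$ converges in probability to the graphon in which the vertices have types distributed as $\theta_s$, and each arc is present independently with probability equal to the type of its head. Here $\theta_0$ is distributed as the in-degree in $\lim_t\varphi_tW$, and
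\[ \dd\theta_s=\big(\kappa_1(1-\theta_s)-\kappa_0\theta_s\big)\dd s+\sqrt{2c_s\theta_s(1-\theta_s)}\,\dd B_s,\qquad
c_s=\frac{\mathbf E\big[(\alpha+\beta\theta_s)^2\big]}{\mathbf E[\alpha+\beta\theta_s]} . \]

\item Let $d\ge2$, and let $W_*(u,u')=\frac12+\frac14\langle u,u'\rangle$ on the unit sphere of $\R^d$ with the uniform measure. There is a rule on simple graphs with $R'=0$ such that, if $X_n(0)$ is sampled from $W_*$, then $X_n(sn^3)\toinp W_*$ for all $s$, and for each $m$ the process
\[ \big(\Phi(X_n(sn^3))(i,j)\big)_{i,j\le m}\quad\text{converges in law to}\quad \big(W_*(u_i(s),u_j(s))\big)_{i,j\le m}. \]
The $u_i$ are independent stationary Brownian motions on the sphere with generator $\frac12\sigma^2\Delta$, where $\sigma^2=8d-\frac{2d}{d+2}$.
\end{enumerate}
\end{theorem}

Copying links, as in (b), is a classical mechanism behind preferential attachment \cite{KRRSTU}. In (c) all normalized degrees tend to $\frac12$, so they do not reveal the motion. Geometric graphs with Brownian points have been studied with the positions as part of the model \cite{PSSS}. Here the only state is the graph.

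\section{Analytic properties of the limit map}\label{sec_analytic}

From now on $\cE$ is stable. The constants $C,c,\gamma>0$ may change from line to line, but never depend on $S$ or $n$. A \emph{complex kernel} has an arbitrary complex weight vector and complex entries satisfying \eqref{linear}. On bounded sets of complex kernels, $V$, $Q$ and their derivatives have bounds independent of $S$.

\begin{lemma}\label{lem_complex}
There is $\delta_1>0$ such that, if a complex kernel $W$ is at distance $\varepsilon\le\delta_1$ from $K\in\cE$, then $\Phi(W)$ exists and
\[ \|\varphi_tW-K\|\le C\varepsilon,\qquad \|\varphi_tW-\Phi(W)\|\le C\varepsilon e^{-\gamma t},\qquad t\ge0 . \]
The solutions of $\dot\mu=\mu\,Q(\varphi_tW;x,y)$ with sum zero satisfy $|\mu(t)|\le Ce^{-\gamma(t-u)}|\mu(u)|$ for $u\le t$. The same holds with $\Phi(W)$ in place of $\varphi_tW$.
\end{lemma}

\begin{proof}
Let $w^0$ be the weights of $K$, and let $A$ be the derivative of $V$ in $W$ at $(w^0,K)$. Linearizing (S1) gives $\|Ae^{t_0A}U\|\le\frac12\|AU\|$ for real $U$, so $\|Ae^{tA}\|\le Ce^{-\gamma t}$. Hence $\Pi=\lim_te^{tA}$ exists and is a projection, with $A\Pi=\Pi A=0$ and $\|e^{tA}-\Pi\|\le Ce^{-\gamma t}$. On $\ker\Pi$ the operator $A$ has the bounded inverse $-\int_0^\infty e^{tA}\dd t$.

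By the implicit function theorem, for $w-w^0$ and $U\in\operatorname{ran}\Pi$ in a ball of uniform radius there is a unique small $h(w,U)\in\ker\Pi$ such that
\[ \psi(w,U):=V\big(w,K+U+h(w,U)\big)\in\operatorname{ran}\Pi . \]
The map $h$ is holomorphic, and real at real points.

We claim that $\psi=0$. Let $w$ be a probability vector, let $U$ be real, and put $W=K+U+h$. Then $V(\varphi_{t_0}W)=D\varphi_{t_0}(W)\psi$. The operator $e^{t_0A}$ fixes $\psi$, and on a small enough ball $\|D\varphi_{t_0}(W)-e^{t_0A}\|\le\frac14$. So $\frac34\|\psi\|\le\frac12\|\psi\|$ by (S1), and $\psi=0$. Since $V$ is homogeneous in $w$, this extends to all real $w\ge0$ near $w^0$. These points contain an open subset of the real points, so $\psi$ vanishes identically.

Now write a general complex $W$ as $K+U+h(w,U)+U'$, where $U=\Pi(W-K)$ and $U'\in\ker\Pi$. Then $V(W)=AU'+O(\varepsilon\|U'\|)$, whence $\|\Pi V(W)\|\le C\varepsilon\|V(W)\|$. Choose $t'$ with $\|e^{t'A}-\Pi\|\le\frac14$. For small $\varepsilon$ we get
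\[ \|V(\varphi_{t'}W)\|=\|D\varphi_{t'}(W)V(W)\|\le(\tfrac14+C\varepsilon)\|V(W)\|\le\tfrac12\|V(W)\| . \]
As $\|V(W)\|\le C\varepsilon$, the trajectory stays within $C\varepsilon$ of $K$ and this bound can be iterated. The first two estimates follow. The others follow from (S2), since the matrices involved are within $C\delta_1$ of $Q(K;x,y)$.
\end{proof}

We take $\delta_1$ so small that $\Phi(W)$ in this lemma is within $\delta$ of $K$. Let $\cB_\tau$ be the class of proper kernels $W$ with $\dist(\varphi_tW,\cE)\le\delta_1/2$ for some $t\le\tau$. We call a kernel \emph{settled} if it equals $\varphi_tW$ for some $W\in\cB_0$ and $t\ge0$. For proper $W,W'$ on the same weighted set put
\[ \Delta_t(W,W')=\max_x\sum_yw(y)\int_0^t\big|Q(\varphi_uW;x,y)-Q(\varphi_uW';x,y)\big|\,\dd u . \]
We also use the seminorm $\|U\|_{\rm row}=\max_x\sum_yw(y)|U(x,y)|$. Every factor in $Q(W;x,y)$ has an endpoint that is summed over, so
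\begin{equation}\label{Qrow}
\max_{x,y}|Q(W;x,y)-Q(W';x,y)|\le C\|W-W'\|_{\rm row}.
\end{equation}

\begin{lemma}\label{lem_merge}
If $W$ is proper and $W'$ is settled, then for all $t\ge0$
\[ \|\varphi_tW-\Phi(W')\|\le C_1\big(e^{-\gamma t}+\Delta_t(W,W')\big). \]
\end{lemma}

\begin{proof}
The entries of $U_u=\varphi_uW-\varphi_uW'$ have sum zero and satisfy
\[ \dot U_u=U_u\,Q(\varphi_uW')+\varphi_uW\,\big(Q(\varphi_uW)-Q(\varphi_uW')\big). \]
Duhamel's formula and Lemma \ref{lem_complex} give $\|U_u\|_{\rm row}\le C(e^{-\gamma u}+\Delta_t)$ for $u\le t$. By \eqref{Qrow} the forcing term obeys this bound at every $(x,y)$. A second use of Duhamel's formula gives $\|U_t\|\le C((1+t)e^{-\gamma t}+\Delta_t)$. Finally, $\varphi_tW'\to\Phi(W')$ exponentially fast.
\end{proof}

Fix $\tau_1$ with $C_1e^{-\gamma\tau_1}\le\delta_1/4$. Let $\cN$ be the class of complex kernels within distance $\rho$ of $\cB_{2\tau_1}$. We choose $\rho$ so small that every trajectory from $\cN$ comes within $\delta_1$ of $\cE$ by time $2\tau_1$. Then $\varphi_t\to\Phi$ uniformly on $\cN$. We write $\|\cdot\|_\cN$ for the supremum over $\cN$.

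\medskip

A \emph{monomial with $r$ roots} is given by a simple graph $([m],E)$, $m\ge r$, with a letter $a_{ij}$ on each edge $i<j$. Its value is
\[ p(W;x_1,\dots,x_r)=\sum_{x_{r+1},\dots,x_m\in S}\ \prod_{l>r}w(x_l)\prod_{ij\in E}W(x_i,x_j)(a_{ij}). \]
Let $\cP_r$ be the space of \emph{polynomials}, that is, formal linear combinations of such monomials with scalar or vector coefficients. Let $\cP_2^\circ\subset\cP_2$ be spanned by the monomials in which the two roots are not adjacent. The entries of $Q$ belong to $\cP_2^\circ$. We need three linear operators.
\begin{itemize}
\item For $j\in\{2,3\}$ let $L^{V_j}p$ be the following sum over the $j$-element subsets $I\subseteq[m]$. In the term for $I$, the product of the factors inside $I$ is replaced by the $V_j(W;x_I)$-measure of the graphs on $I$ that agree with those factors. The summation variables of \eqref{Vm} become new non-roots. We put
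\[ L_0=L^{V},\qquad L_1=L^{V_3}+L^{V'} . \]
Thus $L_0p$ is the derivative of $p$ along the flow, and it vanishes at equilibria.
\item For $r=2$ let $\Gamma p(W;x,y,z)(a)$ be the following sum over the non-roots $l$. We make $l$ a third root, placed at $z$, and replace the factor of the edge $1l$, if there is one, by $\ind[a=a_{1l}]$.
\end{itemize}

\begin{lemma}\label{lem_poly}
\begin{enumerate}[(i)]
\item On $\cN$ the map $\Phi$ is a uniform limit of elements of $\cP_2^\circ$.
\item For $p\in\cP_2$, both $L_1p$ and $\Gamma p$ are bounded by $C\|p\|_\cN$ on the complex kernels within distance $\rho/2$ of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting elements of $\cP_2$ for the factors of a monomial gives a polynomial. So the Euler approximations of $\varphi_t$ lie in $\cP_2$. They converge uniformly on $\cN$, and hence $\Phi$ is a uniform limit from $\cP_2$. It follows that $Q(\Phi)$ is a uniform limit from $\cP_2^\circ$, which is closed under products. Let $\mu_0$ be the uniform distribution on $\Sigma$. Since $\Phi\,Q(\Phi)=0$, the last statement of Lemma \ref{lem_complex} gives $\mu_0e^{tQ(\Phi)}\to\Phi$ uniformly.

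(ii) Turning a non-root into a root at $z$, summed over all non-roots, is differentiation in $w(z)$. Next, by splitting we can move each root to its own new copy of weight zero. The value is then affine in each entry between two roots, and these entries appear nowhere else. So replacing such an entry by a letter is an affine extrapolation. By Cauchy's estimates, both operations cost a constant factor and a small loss of radius. The operators $L_1$ and $\Gamma$ are built from boundedly many of them, from multiplication by $V_3$ or $V'$, and from weighted summation over new roots.
\end{proof}

Consequently $L_1\Phi$ and $\Gamma\Phi$ are defined near $\cE$ as uniform limits, independently of the approximating sequence. If $x,y$ are distinct points of weight zero and $w(z)>0$, then $w(z)\,\Gamma\Phi(K;x,y,z)$ represents the derivative of $\Phi(x,y)$ in the entry $W(x,z)$.

We can now write down the coefficients of \eqref{MV}. For a labelled $K\in\cE$ let
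\begin{align}
\sfb(Z_x,\nu)&=\sum_yw(y)\,L_1\Phi(K;x,y)\otimes g_y,\label{drift}\\
\sa(Z_x,\nu)&=\sum_{l\in[k]}\sum_{F,H}R(F,H)\sum_{z\in S^k:\,z_l=x}K[z](F)\,\xi\xi^{\top}\prod_{j\ne l}w(z_j),\label{cov}
\end{align}
where
\[ \xi=\sum_yw(y)\sum_{j\ne l}\Big(\Gamma\Phi(K;x,y,z_j)(H(l,j))-\Gamma\Phi(K;x,y,z_j)(F(l,j))\Big)\otimes g_y . \]
In Subsection \ref{sub_coeff} we show that on a chart the right-hand sides depend only on $(Z_x,\nu)$.

\section{Bounds on the increments of the limit map}\label{sec_bounds}

In this section we expand the generator, and show that the graph stays close to the equilibrium $\Phi(G_t)$ in a weak sense.

For a monomial $p$ let $Mp$ be the sum, over all pairs of its vertices that are not both roots, of the monomial obtained by merging the pair. The result is reduced to a monomial in the way that is valid on graphs. Two parallel factors become one factor if their letters agree and $0$ otherwise, and a loop becomes $1/|\Sigma|$. On a graph, with distinct roots $x_l$, we have
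\begin{equation}\label{merge}
Mp=\sum_{l\le r}\frac{\partial p}{\partial w(x_l)}+\frac12\sum_zw(z)\frac{\partial^2p}{\partial w(z)^2}.
\end{equation}

\begin{lemma}\label{lem_algebra}
For $p\in\cP_r$, uniformly over graphs on $[n]$ and distinct roots,
\[ \cL p=L_0p+\frac1n\big(L_1p+L_0Mp-ML_0p\big)+O_p(n^{-2}). \]
\end{lemma}

\begin{proof}
Let $p^{\inj}$ be the sum defining $p$, restricted to distinct $x_1,\dots,x_m$. Sorting the terms by their coincidences gives the exact finite expansion
\begin{equation}\label{inj}
p=p^{\inj}+n^{-1}(Mp)^{\inj}+\sum_{j\ge2}n^{-j}q_j^{\inj}
\end{equation}
on graphs, with polynomials $q_j$ that do not depend on $n$.

Fix distinct $x_1,\dots,x_m$ and sort the moves by the set $I\subseteq[m]$ in which they meet these vertices. Only the factors inside $I$ can change, so we may assume $|I|\ge2$. The other $k-|I|$ vertices of the move are new and distinct, and the rate carries the factor $n^{2-k}=n^{2-|I|}n^{-(k-|I|)}$. Comparing with \eqref{Vm} gives
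\[ \cL p^{\inj}=(L_0p)^{\inj}+n^{-1}(L_1p)^{\inj}+O_p(n^{-2}). \]
Apply this to each term of \eqref{inj}, and then use \eqref{inj} for $L_0p$.
\end{proof}

We call a graph $G$ \emph{good} if $G\in\cB_{\tau_1}$ and $\Phi(G)\in\cE$.

\begin{lemma}\label{lem_increments}
Let $n$ be large, let $G$ be good, and let $i\ne j$. Let $p\in\cP_2^\circ$ and $\varepsilon=\|p-\Phi\|_\cN$.
\begin{enumerate}[(i)]
\item A move on $v$ changes $\Phi(G)(i,j)$ by $O(n^{-1})$, and by $O(n^{-2})$ if $v$ avoids $i$ and $j$. If $v(l)=i$, $v$ avoids $j$, and $F$ is replaced by $H$, then the change is
\[ \frac1n\sum_{l'\ne l}\Big(\Gamma p(G;i,j,v(l'))(H(l,l'))-\Gamma p(G;i,j,v(l'))(F(l,l'))\Big)+O\Big(\frac\varepsilon n\Big)+O_p(n^{-2}). \]
\item $n\cL\Phi(G)(i,j)=(L_1p+L_0Mp)(G;i,j)+O(\varepsilon)+O_p(n^{-1})$. In particular $\cL\Phi(G)(i,j)=O(n^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a move on $v$, and let $\ell\in\{0,1,2\}$ be the number of roots $i,j$ that it contains. Interpolate linearly between the old and the new letter on each pair $e$ inside $v$, with a parameter $u_e\in[0,1]$. Call the resulting kernel $G^u$. By \eqref{Qrow} and Gronwall's inequality, $\|\varphi_tG^u-\varphi_tG\|_{\rm row}=O(1/n)$ for $t\le2\tau_1$. Lemma \ref{lem_merge}, applied to $\varphi_{\tau_1}G^u$ and $\varphi_{\tau_1}G$, shows that $G^u\in\cB_{2\tau_1}$.

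Let $q\in\cP_2^\circ$. Let $P(\omega,u)$ be the value of $q(G^u;i,j)$ when the vertices of $v$ are given weights $\omega\in\mathbb C^k$. Then $|P|\le\|q\|_\cN$ for $\omega$ in a fixed polydisc around $0$ and $u$ in a fixed complex neighbourhood of the cube.

A term of $P$ which depends on $u$ has an edge mapped into $v$. At least $\max(2-\ell,1)$ endpoints of this edge are non-roots, and each of them contributes a coordinate of $\omega$ as a factor. A term which is not affine in $u$ has two edges, hence at least three vertices, mapped into $v$. It therefore has degree at least $3-\ell$ in $\omega$. At $\omega=(1/n,\dots,1/n)$ the Schwarz lemma gives
\begin{align}
|P(\omega,1)-P(\omega,0)|&\le C\|q\|_\cN\,n^{-\max(2-\ell,1)},\label{jump}\\
\Big|P(\omega,1)-P(\omega,0)-\sum_e\partial_{u_e}P(\omega,0)\Big|&\le C\|q\|_\cN\,n^{\ell-3}.\label{taylor}
\end{align}
By Lemma \ref{lem_poly} these bounds extend to $q=\Phi$ and $q=\Phi-p$. For $p$ itself, the terms with exactly one non-root in $v$ give the sum displayed in (i), up to $O_p(n^{-2})$. This proves (i).

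The moves with a given $\ell$ have total rate $O(n^{2-\ell})$. So by \eqref{taylor}, $\cL q$ is within $C\|q\|_\cN/n$ of the derivative of $q$ in the direction $\cL G$. Off the diagonal $\cL G=V(G)+O(1/n)$, and by Cauchy's estimate this difference contributes at most $C\|q\|_\cN/n$.

On the diagonal $\cL G=0$, while $V(G)$ is bounded. Monomials have no loops. Hence the derivative of $q$ in the entry $(z,z)$ is divisible by $w(z)^2$ if $z\notin\{i,j\}$, and by $w(z)$ otherwise. By the Schwarz lemma the diagonal also contributes at most $C\|q\|_\cN/n$. Thus
\begin{equation}\label{generr}
|(\cL-L_0)q(G;i,j)|\le C\|q\|_\cN/n ,
\end{equation}
and this too extends to $q=\Phi-p$.

Since $\Phi\circ\varphi_t=\Phi$, we have $L_0\Phi=0$. By \eqref{generr} and Lemma \ref{lem_algebra},
\[ n\cL\Phi=n(\cL-L_0)p+O(\varepsilon)=L_1p+L_0Mp-ML_0p+O(\varepsilon)+O_p(n^{-1}). \]
Finally, $L_0p=L_0(p-\Phi)$ is $O(\varepsilon)$ on the complex ball of radius $\rho/2$ around $G$. So $ML_0p=O(\varepsilon)$ by \eqref{merge} and Cauchy's estimates.
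\end{proof}

An \emph{observable} at the vertex $i$, built from $p\in\cP_r$, is a function of the form
\[ f_p(W)=n^{1-r}\sum_{x_2,\dots,x_r\in[n]}\psi(x_2,\dots,x_r)\,p(W;i,x_2,\dots,x_r),\qquad|\psi|\le1 . \]
The next lemma is a rooted version of the transference theorem of \cite{GHSS}.

\begin{lemma}\label{lem_transfer}
For every $p$, $t_1$ and $\varepsilon>0$ there is $c>0$ such that for large $n$, uniformly in $G_0$, $i$ and $\psi$,
\[ \mathbf P\Big(\sup_{t\le t_1}|f_p(G_t)-f_p(\varphi_tG_0)|>\varepsilon\Big)\le e^{-cn}. \]
For every $u$ such a bound also holds for $\mathbf P(\sup_{t\le t_1}\Delta_u(G_t,\varphi_tG_0)>\varepsilon)$.
\end{lemma}

\begin{proof}
We have $\cL f_p=f_{L_0p}+O_p(1/n)$. The jumps of $f_p$ have size $O_p(n^{-1})$ at total rate $O(n)$, and size $O_p(n^{-2})$ at total rate $O(n^2)$. By the exponential martingale inequality, its martingale part exceeds a given constant before time $t_1$ with probability at most $e^{-cn}$.

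Monomials are bounded by $1$ on proper kernels. The operator $L_0$ sends a monomial with $e$ edges to a combination of monomials with at most $e+k^2$ edges, whose coefficients have absolute sum at most $Ce$. Hence $|L_0^jp|\le C_pC^jj!$ on proper kernels, where $C$ does not depend on $p$.

Iterate Dynkin's formula a large fixed number of times. For $0\le t-t'\le1/(2C)$ this shows that $f_p(G_t)$ is as close as we wish to a partial sum of
\[ \sum_j\frac{(t-t')^j}{j!}f_{L_0^jp}(G_{t'}), \]
except with exponentially small probability. The same expansion holds along the flow. The first claim follows by induction on the number of intervals of length $1/(2C)$, for all $p$ simultaneously.

For the second claim, approximate the entries of $Q\circ\varphi_{u'}$, $u'\le u$, by finitely many $q\in\cP_2^\circ$. It suffices to bound, for each $i$,
\[ \frac1n\sum_j\big(q(G_t;i,j)-q(\varphi_tG_0;i,j)\big)^2 . \]
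Expand the square. The first term is an observable built from $q^2$. The cross term is a multiple of an observable with the deterministic weights $q(\varphi_tG_0;i,\cdot)$. These weights are Lipschitz in $t$, so a finite grid of times suffices. The first claim and a union bound over $i$ finish the proof.
\end{proof}

\begin{lemma}\label{lem_track}
Let $X_n(0)$ be attracted to $\cE$, with $\Phi(X_n(0))\in\cE$. Fix $s_0$, and fix $\tau\ge\tau_1$ such that $G_0\in\cB_\tau$ for large $n$. Let $\zeta$ be the first time $t$ at which $\Phi(G_t)$ is undefined or outside $\cE$. For every $\varepsilon>0$ the following hold with probability tending to $1$, for times $t\le s_0n$.
\begin{enumerate}[(i)]
\item $G_t$ is good for $\tau\le t<\zeta$. The kernel $\Phi(G_t)$ exists and is within $\delta$ of $\cE$ for $t\le\zeta$. Moreover $\|\Phi(G_t)-\Phi(G_0)\|\le\varepsilon$ for $t\le\tau$.
\item Given one observable $f$ at each vertex, all built from the same $p$, we have $|f(G_t)-f(\Phi(G_t))|\le\varepsilon$ for each of them and for $t_1\le t<\zeta$. Here $t_1=t_1(p,\varepsilon,\tau)$.
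\item $\|\Phi(G_t)-\Phi(G_0)\|_2^2\le Ct/n+\varepsilon$ for $t\le\zeta$, where $C$ depends only on the rule and $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose only that $G_0\in\cB_\tau$ and $\Phi(G_0)\in\cE$. We claim that for any $t_1$ and $\varepsilon$, with probability at least $1-e^{-cn}$,
\begin{equation}\label{local}
\|\Phi(G_t)-\Phi(G_0)\|\le\varepsilon\quad(t\le t_1),\qquad G_t\in\cB_{\tau_1}\quad(\tau\le t\le t_1).
\end{equation}
By Lemma \ref{lem_transfer} we may assume that $\Delta_u(G_t,\varphi_tG_0)$ is as small as we wish, for a large fixed $u$. If $t\ge\tau$, then $\varphi_tG_0$ is settled, and Lemma \ref{lem_merge} gives the second statement. For any $t\le t_1$, apply that lemma to $\varphi_\tau G_t$ and $\varphi_{\tau+t}G_0$. It shows that the trajectory of $G_t$ comes arbitrarily close to $\Phi(G_0)$, and Lemma \ref{lem_complex} then gives the first statement.

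Apply \eqref{local} with $t_1=2\tau$ at each multiple of $\tau$ before $\min(\zeta,s_0n)$. There are $O(n)$ of these, so (i) follows by induction and a union bound.

For (ii), let $t'$ be the multiple of $\tau$ with $t_1-\tau<t-t'\le t_1$. Compare successively
\[ f(G_t),\quad f(\varphi_{t-t'}G_{t'}),\quad f(\Phi(G_{t'})),\quad f(\Phi(G_t)). \]
The three differences are small by Lemma \ref{lem_transfer}, by Lemma \ref{lem_complex} when $t_1$ is large, and by \eqref{local}.

For (iii), let $Y(G)$ be the average over $i\ne j$ of the squared Euclidean norm of $\Phi(G)(i,j)-\Phi(G_0)(i,j)$. At good graphs, Lemma \ref{lem_increments} shows that $\cL Y\le C/n$ and that the jumps of $Y$ are $O(n^{-2})$. The total rate is $O(n^2)$, so up to time $s_0n$ the martingale part has variance $O(1/n)$. The interval $[0,\tau]$ is covered by (i), and the diagonal contributes $O(1/n)$.
\end{proof}

Suppose in addition that $\cE$ is full in $\cO$ and that $\Phi(X_n(0))\to\hat W_0\in\cO$. By (i), $\zeta$ can only occur when $\Phi(G_t)$ leaves $\cO$. So (iii) gives $c_0>0$ such that, for $0<\varepsilon\le\frac12\delta_\square(\hat W_0,\cO^c)$, with probability tending to $1$,
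\begin{equation}\label{short}
K^n_s\in\cE\quad\text{and}\quad\|K^n_s-K^n_0\|_2\le\varepsilon\qquad\text{for all }s\le c_0\varepsilon^2 .
\end{equation}

\section{Proof of Theorem \ref{thm_diffusion}}\label{sec_thm1}

We first show that the coefficients are Lipschitz functions of the coordinates, and then pass to the limit.

\subsection{Regularity of the coefficients}\label{sub_coeff}

To compare two labelled members $K,K'$ of $\cE$, we split both onto $S\times S'$, with weights $w$ that realize an optimal coupling of $\nu$ and $\nu'$. This changes neither coordinates nor values of polynomials. On this common set we write
\begin{equation}\label{edef}
e(y)=|Z_y-Z'_y|+\sd(\nu,\nu'),\qquad\text{so that}\qquad\|e\|_2\le2\,\sd(\nu,\nu').
\end{equation}

\begin{lemma}\label{lem_lip}
Let $\Psi$ be a uniform limit of elements of $\cP_r$ on the complex $\rho/2$-neighbourhood of $\cE$. If $K,K'$ belong to the chart $\cC$, then
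\[ |\Psi(K;x_1,\dots,x_r)-\Psi(K';x_1,\dots,x_r)|\le C\sum_le(x_l). \]
\end{lemma}

\begin{proof}
By Definition \ref{def_chart}, $|(K-K')(y,z)|\le C(e(y)+e(z))$. Let $S_1=\{e\le\varepsilon_1\}$, where the constant $\varepsilon_1$ is so small that this bound is at most $\rho/8$ on $S_1\times S_1$. The complement of $S_1$ has weight at most $2\sd(\nu,\nu')/\varepsilon_1$. Since $\Psi$ is bounded, we may assume that this weight is at most $\rho/8$ and that all roots lie in $S_1$.

Let $K''$ equal $K'$ on $S_1\times S_1$ and $K$ elsewhere. Setting the weights outside $S_1$ to zero makes $\Psi(K')$ and $\Psi(K'')$ equal. By Cauchy's estimate it changes each of them by at most $C\sd(\nu,\nu')$.

It remains to compare $K''$ with $K$. Put $\hat w=1$ at the roots and $\hat w=w$ elsewhere. For a polynomial, the derivative in the entry $(y,z)$ is divisible by $\hat w(y)\hat w(z)$. Applying the Schwarz lemma in those of the two weights that are small, we bound this derivative of $\Psi$ by $C\hat w(y)\hat w(z)$ on the segment from $K$ to $K''$. Therefore
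\[ |\Psi(K'')-\Psi(K)|\le C\sum_{y,z}\hat w(y)\hat w(z)\big(e(y)+e(z)\big)\le C\sum_le(x_l).\qedhere \]
\end{proof}

Apply the lemma to $L_1\Phi$ and $\Gamma\Phi$, and note that $\|g-g'\|_2\le\sd(\nu,\nu')$. It follows that \eqref{drift} and \eqref{cov} are bounded Lipschitz functions of $(Z_x,\nu)$ on $\cC$. We extend them to bounded Lipschitz functions of all arguments, with $\sa$ positive semidefinite.

Now let $\cE$ be nondegenerate. We have $\sa=\Xi\Xi^*$, where $\Xi$ is the operator with kernel $\sqrt{R(F,H)K[z](F)}\,\xi$. It acts on square-summable functions of $(l,F,H,(z_j)_{j\ne l})$, with the $z_j$ weighted by $w$. By nondegeneracy the square root is Lipschitz, so $\|\Xi-\Xi'\|_{\rm HS}\le Ce(x)$. The Araki--Yamagami inequality \cite{AY} states that
\[ \big\|\,|A|-|B|\,\big\|_{\rm HS}\le\sqrt2\,\|A-B\|_{\rm HS} \]
for bounded Hilbert space operators. Hence $\sa^{1/2}=|\Xi^*|$ is Lipschitz on $\cC$. In this case we extend $\sa^{1/2}$ rather than $\sa$. A McKean--Vlasov equation with bounded coefficients that are Lipschitz in $z$ and in $\sd$ has a unique solution, in the strong sense and in law \cite[Theorem 4.21]{CD}.

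\subsection{The martingale problem}

Let $\tilde Z_i(G)=n^{-1}\sum_{j\ne i}\Phi(G)(i,j)\otimes g_j^n$, which differs from $Z_i$ by $O(1/n)$. By Lemma \ref{lem_track}(i) the times $t\le\tau$ can be ignored. After $\tau$ we stop the process when $G_t$ is not good or $\Phi(G_t)$ leaves $\cC$. With probability tending to $1$ this does not happen before $s_0n$.

In the time variable $s$ the generator is $n\cL$. By Lemma \ref{lem_increments}, $\tilde Z_i$ has bounded drift. It jumps by $O(n^{-1})$ at moves containing $i$, and by $O(n^{-2})$ at other moves. So its quadratic variation has a bounded rate, and its covariation with $\tilde Z_j$, $j\ne i$, has rate $O(1/n)$.

Fix $\varepsilon>0$ and $p\in\cP_2^\circ$ with $\|p-\Phi\|_\cN\le\varepsilon$. Up to $O(\varepsilon)+O_p(1/n)$, Lemma \ref{lem_increments} identifies the drift of $\tilde Z_i$ as
\[ \frac1n\sum_j(L_1p+L_0Mp)(G;i,j)\otimes g^n_j . \]
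With the same error, it identifies the rate of quadratic variation as the right-hand side of \eqref{cov}, with $G$ and $\Gamma p$ in place of $K$ and $\Gamma\Phi$. Both expressions are observables at $i$. For the second one this holds because $\Gamma p(G;i,y,z_j)$ has no factor on the pair $(i,z_j)$, so that no pair occurs twice.

By Lemma \ref{lem_track}(ii) we may therefore replace $G_t$ by $K=\Phi(G_t)$ in both, outside an initial interval of length $O(1/n)$ in $s$. At the equilibrium $K$ the term $L_0Mp$ vanishes. By Lemma \ref{lem_poly}(ii) we may then replace $p$ by $\Phi$ with error $O(\varepsilon)$. As $\varepsilon$ is arbitrary, Taylor's formula gives the following. For smooth $f$ put
\[ \mathcal G_\nu f=\sfb(\cdot,\nu)\cdot\nabla f+\tfrac12\operatorname{tr}\big(\sa(\cdot,\nu)\nabla^2f\big). \]
Then
\begin{equation}\label{mart}
f(Z^n_i(s))-f(Z^n_i(0))-\int_0^s\mathcal G_{\nu^n_u}f(Z^n_i(u))\,\dd u
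\end{equation}
is a martingale plus an error which tends to $0$ in $L^1$, uniformly in $i$ and $s\le s_0$.

We conclude by the standard argument for propagation of chaos \cite{Szn}. By Aldous' criterion the paths are tight uniformly in $i$, and their limits are continuous. So the empirical measures $\mathbf m_n$ are tight. Let $s<s'$, and let $h$ be a bounded continuous function of the label and of the path up to time $s$. For a law $\mathbf m$ with marginals $\mathbf m_u$ put
\[ I(\mathbf m)=\int h\cdot\Big(f(Z_{s'})-f(Z_s)-\int_s^{s'}\mathcal G_{\mathbf m_u}f(Z_u)\,\dd u\Big)\dd\mathbf m . \]
By \eqref{mart}, $I(\mathbf m_n)$ is, up to $o(1)$, the increment of a martingale with jumps $O(n^{-2})$ and total jump rate $O(n^3)$. So $I(\mathbf m_n)\to0$ in probability. Taking countably many $f,h,s,s'$, we see that every limit point almost surely solves the martingale problem of \eqref{MV}. This proves (i).

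Under the assumption of (ii) we get $\sup_s\sd(\nu^n_s,\nu_s)\to0$ in probability. The subgraph densities of $K^n_s$ are integrals of products of $\chi(\cdot,\cdot,\nu^n_s)$ against powers of $\nu^n_s$, so they converge uniformly on $[0,s_0]$. A subgraph density is an average of observables, so Lemma \ref{lem_track}(ii) transfers the convergence to $X_n(sn^3)$.

The uniqueness in (iii) was shown in Subsection \ref{sub_coeff}. Since the covariations vanish in the limit, \eqref{mart} extends to functions of $m$ vertices, with the sum of $m$ copies of $\mathcal G_{\nu_s}$ as the limiting generator. That martingale problem is well posed, which completes the proof.\qed

\section{Proof of Theorem \ref{thm_graphon}}\label{sec_thm2}

We construct a chart, and then apply Theorem \ref{thm_diffusion} on successive time intervals.

\subsection{Regular partitions form a chart}

Given a partition, let $\bar K$ be obtained by averaging $K$ over products of classes. We call the partition \emph{$\eta$-regular} if, for each letter, the operator on $L^2(w)$ with kernel $K-\bar K$ has Schatten $4$-norm at most $\eta$.

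This norm lies between the operator norm and $\|\cdot\|_2$. Its fourth power is a $4$-cycle density, which is at most four times the cut norm. So by the weak regularity lemma there is $N(\eta)$ such that every graphon has an $\eta$-regular partition into $N(\eta)$ classes.

\begin{lemma}\label{lem_chart}
There is $\eta>0$ such that, for every $N$, the members of $\cE$ labelled by $\eta$-regular partitions into $N$ classes form a chart.
\end{lemma}

\begin{proof}
Put two such kernels on a common set as in \eqref{edef}, and let $U=K-K'$. We must show that $|U(x,y)|\le C_N(e(x)+e(y))$. Constants without a subscript do not depend on $N$ or $\eta$.

The two partitions differ on a set of weight at most $\sd(\nu,\nu')^2$. Hence for every class $P$ of the first partition and every $y$,
\begin{equation}\label{class}
\Big|\sum_{z\in P}w(z)U(y,z)\Big|\le C_Ne(y).
\end{equation}
By (S2), $|\mu|\le2t_0|\mu\,Q(K;x,y)|$ for vectors with sum zero. Both kernels are equilibria, so $UQ(K)=-K'(Q(K)-Q(K'))$. Therefore
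\begin{equation}\label{UQ}
|U(x,y)|\le C\,|Q(K;x,y)-Q(K';x,y)| .
\end{equation}
By telescoping, the difference on the right is a bounded combination of terms $I(x,y)$ of the following form. One edge $ll'$ of a monomial in $\cP_2^\circ$ carries $U$, where $l'$ is a non-root. Every other edge carries $K$ or $K'$.

Replace the other factors at $l'$, one at a time, by $\bar K$ or $\bar K'$. Afterwards their product is constant in $x_{l'}$ on each class, outside the set where the partitions differ. So by \eqref{class} the sum over $x_{l'}$ is at most $C_Ne(x_l)$.

Consider the error made at an edge $l'l''$. Test it against a function $f(x,y)$, and fix all variables except $x_{l'}$ and $x_{l''}$. The monomial is simple, so the only factor depending on both is $K-\bar K$ or $K'-\bar K'$. Its operator norm is at most $\eta$. By the Cauchy--Schwarz inequality in the remaining variables, the tested error is at most $\eta\|U\|_2\|f\|_2$. Thus \eqref{UQ} gives
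\[ \|U\|_2\le C_N\|e\|_2+C\eta\|U\|_2 . \]

Next fix $x$. If $l$ is not the first root, then $\|I(x,\cdot)\|_2\le\|U\|_2$. If $l$ is the first root, then no $l''$ is, and the argument above applies with test functions $f(y)$. Thus
\[ \|U(x,\cdot)\|_2\le C_Ne(x)+C\eta\|U(x,\cdot)\|_2+C\|U\|_2 . \]
Choose $\eta$ with $C\eta\le\frac12$. Since $\|e\|_2\le2e(x)$, we get $\|U\|_2+\|U(x,\cdot)\|_2\le C_Ne(x)$ for every $x$. Finally,
\[ |I(x,y)|\le\|U(x,\cdot)\|_2+\|U(y,\cdot)\|_2+\|U\|_2 , \]
and \eqref{UQ} completes the proof.
\end{proof}

\subsection{Continuation in time}

Each subgraph density of $\varphi_tW$ is a uniform limit of polynomials in $W$. So $\varphi_tX_n(0)\to\varphi_tW$ for each $t$. Also $\varphi_tX_n(0)\to K^n_0$ uniformly in large $n$. Hence $\hat W_0$ exists and $K^n_0\to\hat W_0$. If $\hat W_0\in\cO$, then $K^n_0\in\cE$ for large $n$, by fullness.

Take $\eta$ from Lemma \ref{lem_chart}, and fix an $\eta/4$-regular partition of $\hat W_0$ into $N=N(\eta/4)$ classes. Choose couplings of $[n]$ with the underlying space of $\hat W_0$ under which the cut norm of $K^n_0-\hat W_0$ tends to $0$. Independently for each vertex, draw a point from its conditional law and give the vertex the class of that point.

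By the counting lemma and Chebyshev's inequality, all subgraph densities with prescribed vertex classes converge in probability. So we can fix deterministic partitions for which they converge. The moments of $\nu^n_0$ are such densities. Hence $\nu^n_0\to\nu_0$, where $\nu_0$ is determined by the partitioned graphon $\hat W_0$. The Schatten norms converge too, so the partitions are $\eta/2$-regular for large $n$.

Apply \eqref{short} with $\varepsilon=\frac12\min\{\eta,\delta_\square(\hat W_0,\cO^c)\}$, and put $s_0=c_0\varepsilon^2$. The map $K\mapsto K-\bar K$ is a contraction in $L^2$. So with probability tending to $1$ the partitions remain $\eta$-regular for $K^n_s$, $s\le s_0$. Theorem \ref{thm_diffusion} and its proof now give $K^n_s\toinp\hat W_s$ uniformly on $[0,s_0]$, where the continuous curve $\hat W_s$ is determined by $\nu_0$. The same $\nu_0$ serves for all initial sequences leading to $\hat W_0$, so the curve depends only on $\hat W_0$.

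With probability tending to $1$ the graph at time $s_0n^3$ is good, and every sequence of good graphs is attracted to $\cE$. By the Markov property, along almost surely convergent subsequences, we can repeat the argument from $\hat W_{s_0}$. Let $s^*$ be the sum of the successive step lengths. During one step the distance to $\cO^c$ changes by a factor of at most $2$. So $s^*<\infty$ forces this distance to tend to $0$. Finally, Lemma \ref{lem_track}(ii) transfers the convergence from $K^n_s$ to $X_n(sn^3)$.\qed

\section{Proof of Theorem \ref{thm_examples}}\label{sec_thm3}

We use the following test for (S1). Suppose that in a uniform neighbourhood of $\cE$ there is a \emph{defect} $D(W)\ge0$, Lipschitz in $W$, such that
\begin{equation}\label{defect}
\|V(W)\|\le CD(W),\qquad D(\varphi_tW)\le Ce^{-\gamma t}D(W)
\end{equation}
while the trajectory stays in the neighbourhood. For a large fixed $t$ and $W$ close to $\cE$ we then have
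\[ D(W)\le2\big(D(W)-D(\varphi_tW)\big)\le C\|V(W)\| . \]
So $D$ and $\|V\|$ are comparable. Hence (S1) holds, and the equilibria near $\cE$ are the zeros of $D$.

\subsection{Logistic growth}

Write $\deg$ for the degree function of $W$ and $\bar p$ for its edge density. The velocity is
\[ V(x,y)=\sum_zw(z)\big(W(x,z)+W(y,z)\big)\deg(z)-2\bar p\,W(x,y). \]
Every constant $p$ is an equilibrium for all weights. The linearization there is $U\mapsto p(\deg_U(x)+\deg_U(y)-2U)$. It acts as $0$ on constants, as $-p$ on $f(x)+f(y)$ with $f$ of mean zero, and as $-2p$ on arrays with zero degrees. So \eqref{defect} holds for $D=\|W-\bar p\|$.

Each pair is resampled at rate $2p$, which gives (S2). Thus the constants in $[\varepsilon,1-\varepsilon]$ form a stable nondegenerate family, full in the set of graphons with density in $(\varepsilon,1-\varepsilon)$. The labelling $g\equiv1$ gives a chart. By concentration of rooted densities, $\Delta_t(G(n,p_0),p_0)\to0$ almost surely. So $G(n,p_0)$ is attracted by Lemma \ref{lem_merge}.

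The limit $\Phi$ is a constant which does not depend on points of weight zero, so $\sa=0$. To find $\sfb$, write a rootless polynomial in terms of $U=W-p$. At $U=0$, only monomials with all their edges inside one triple contribute to $L^{V_3}$. Under $V_3$, a single centred edge and a centred triangle have integral $0$. A centred path of two edges has integral $2p^2(1-p)$, since either edge copies the other at rate $p$. Hence $L_1$ gives $2p^2(1-p)$ times the coefficient of this path.

That coefficient is the coefficient of $\epsilon^2$ at $W=p+\epsilon(f(x)+f(y))$, where $f$ has mean $0$ and variance $1$. Along the flow $\frac{\dd}{\dd t}\bar p=2\operatorname{Var}(\deg)$, so
\[ \Phi(W)=p+\int_0^\infty2\epsilon^2e^{-2pt}\dd t+O(\epsilon^3)=p+\frac{\epsilon^2}p+O(\epsilon^3). \]
Therefore $\sfb=2p(1-p)$. Letting $\varepsilon\to0$ proves (a).

\subsection{Copying of links}

Let $m(x,y)$ be the probability of the arc $x\to y$ under $W(x,y)$, and let $c(x,y)$ be the covariance of the two opposite arcs. The arc $x\to y$ is resampled at rate $r(x)=\sum_zw(z)(\alpha+\beta m(x,z))$, independently of the state of the pair. This gives (S2), and
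\begin{align*}
\dot m(x,y)&=\sum_zw(z)\big(\alpha+\beta m(x,z)\big)\big(m(z,y)-m(x,y)\big),\\
\dot c(x,y)&=-\big(r(x)+r(y)\big)c(x,y).
\end{align*}
While $\alpha+\beta m\ge\alpha/2$, the maximum principle shows that
\[ D=\max|m(x,y)-m(x',y)|+\max|c| \]
decays at rate at least $\alpha/2$. So the kernels with $m(x,y)=\theta_y\in[0,1]$ and $c=0$ form a stable family. It is full in the whole space and attracts every sequence. The labelling $g\equiv1$ gives a chart in which $\theta_x$ is a linear function of $Z_x$. The laws $\nu_0^n$ converge because $K^n_0\to\lim_t\varphi_tW$. By Lemma \ref{lem_track}(i), Theorem \ref{thm_diffusion} applies for every $s_0$.

The Euler approximations to the limiting probability of $y\to x$ have the form
\[ \sum_u\pi(y,u)\,m(u,x), \]
where $\pi(y,\cdot)$ does not involve the root $x$ and has total mass identically $1$. At an equilibrium, $\pi(y,u)$ converges to $w(u)(\alpha+\beta\theta_u)/r$, where $r=\sum_uw(u)(\alpha+\beta\theta_u)$. This identifies $\Gamma\Phi$. A move changes at most one arc, and the arc $u\to x$ changes at rate $2r\theta_x(1-\theta_x)$. So \eqref{cov} gives the variance $2c_s\theta_x(1-\theta_x)$.

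The term $L^{V'}$ gives the drift $\kappa_1(1-\theta_x)-\kappa_0\theta_x$. We claim that $L^{V_3}$ gives nothing. Write the factor $m(u,x)$ as $\theta_x+(m(u,x)-\theta_x)$. The first part makes the polynomial constant, so it contributes $0$. The second part has mean zero, so only triples $\{u,x,z\}$ can contribute.

On such a triple $V_3$ is integrated against $(X_{ux}-\theta_x)\psi(X_{uz},X_{zu})$ for some $\psi$. Three moves change this function:
\[ X_{ux}:=X_{zx},\qquad X_{uz}:=X_{xz},\qquad X_{zu}:=X_{xu}. \]
Their rates depend on $X_{uz}$, $X_{ux}$ and $X_{zx}$ respectively. In each case the old and the new value have the same law and are independent of the remaining variables and of the rate. So the integral is $0$.

Thus every limit point solves the equation in (b). Its first two moments satisfy a closed system of ordinary differential equations with smooth coefficients, so $c_s$ is determined. The Yamada--Watanabe theorem then gives uniqueness, and Theorem \ref{thm_diffusion}(ii) proves (b).

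\subsection{Brownian motion on a sphere}

\emph{The rule.} Let $\lambda=1/(4d)$ and $Y=(W-\frac12)/\lambda$. Products of arrays are compositions with respect to $w$. Define
\begin{gather*}
P=4Y^3-3Y^4,\qquad h(x)=P(x,x)/d-1,\qquad J(x)=(Y^3-Y^2)^2(x,x),\\
F(x,y)=P(x,y)\big(1-h(x)-h(y)\big),\qquad\Omega(x,y)=J(x)+J(y)+h(x)^2+h(y)^2 .
\end{gather*}
The diagonal values involve only cycles of length at least $3$, so $F,\Omega\in\cP_2^\circ$. We want edges to be added at rate $A_1$ and deleted at rate $A_0$, where
\[ A_1=\tfrac12+\lambda F+\Lambda\Omega,\qquad A_0=\tfrac12-\lambda F+\Lambda\Omega . \]

With $f_x=Y(x,\cdot)$ we have $J(x)=\|(Y^2-Y)f_x\|_2^2$ and
\[ P(x,y)=\langle Yf_x,Yf_y\rangle-4\langle(Y^2-Y)f_x,f_y\rangle . \]
On proper kernels this gives $\|Yf_x\|_2^2\le d+C\sqrt{\Omega}$, and then $|F|\le d+C\sqrt\Omega$. So for a large constant $\Lambda$ we have $A_0,A_1\ge\frac18$ on all proper kernels.

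Let the rule switch the pair $12$ to the state $e$ at rate $\frac12A_e$. Here $A_e$ is evaluated on the drawn $k$-vertex graph, by averaging each monomial over the injective placements of its non-roots. This changes $A_e$ by $O(1/k)$, so the rates are positive for large $k$. By \eqref{Vm} the off-diagonal entries of $Q$ are exactly $A_0$ and $A_1$. Hence
\begin{equation}\label{Yflow}
\dot Y(x,y)=F(x,y)-Y(x,y)-2\Lambda\,\Omega(x,y)Y(x,y).
\end{equation}

\emph{The family.} Consider the kernels $Y(x,y)=d\langle u_x,u_y\rangle$ with unit vectors $u_x\in\R^d$ such that $\sum_xw(x)u_xu_x^\top=I/d$. They satisfy $Y^2=Y$ and $h=0$, so they are equilibria, with values $W_*(u_x,u_y)\in[\frac14,\frac34]$. Since $A_0+A_1=1$ there, (S2) holds.

Let $T$ be the Markov operator with kernel $Y(x,y)^2/d$. Its norm on functions of mean zero is at most the maximum of $d\sum_xw(x)\langle u_x,Bu_x\rangle^2$ over traceless symmetric $B$ with $\|B\|_{\rm HS}=1$. For the uniform measure this maximum is $2/(d+2)\le\frac12$. Let $\cE$ consist of those kernels above for which the norm is at most $\frac34$.

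\emph{Stability.} Put $E=Y^2-Y$ and $D=\|E\|+\max|h|$. Within distance $\delta$ of a member of $\cE$ we have $D=O(\delta)$ and $\Omega=O(D^2)$. Also $P-Y=E(1+Y-3Y^2)$. Regarding $h$ as a multiplication operator, we obtain
\[ \dot Y=E(1-2Y)-hY-Yh+O(D^2). \]
The derivative of $P$ in the direction $U$ is $YU+UY-2YUY+O(D\|U\|)$. It follows that
\[ \dot E=-E-2YhY+O(D^2),\qquad\dot h=-2(h-Th)+O(\delta D), \]
where $T$ belongs to the nearby member of $\cE$.

The eigenvalues $y_j$ of $Y$ satisfy $\sum_j(y_j^2-y_j)^2\le D^2$. The polynomial $4y^3-3y^4$ fixes $0$ and $1$ and has critical points there. So the trace of $P$ is within $O(D^2)$ of an integer, which must be $d$. Hence the mean of $h$ is $O(D^2)$, and it is $O(\delta D)$ for the weights of the nearby member. In the equation for $h$ we may therefore replace $T$ by $T^\circ$, which is $T$ minus the projection onto constants.

The operator $T^\circ$ has norm at most $\frac34$ on $L^2$ and is bounded from $L^2$ to the maximum norm. So $e^{-2t(1-T^\circ)}$ decays exponentially in the maximum norm. The system for $(h,E)$ is thus an $O(\delta)$ perturbation of an exponentially stable triangular system, and \eqref{defect} holds.

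A nearby equilibrium has $D=0$, so it is again of the form $d\langle u_x,u_y\rangle$. Its graphon determines the law of the Gram matrix of a random sample \cite{BCL}, and hence the law of $u$ up to an orthogonal map. By compactness, this law is close to uniform when the graphon is close to $W_*$. So $\cE$ is full in a neighbourhood of $W_*$.

\emph{Attraction.} Let $u_1,u_2,\dots$ be the independent uniform points used to sample $X_n(0)$, and let $W^n=(W_*(u_i,u_j))_{i,j\le n}$ with uniform weights. Consider the weights $w(i)=(1+\langle u_i,B_nu_i\rangle)/n$. Almost surely, the linear equation $\sum_iw(i)u_iu_i^\top=I/d$ has a symmetric solution $B_n\to0$. So $\dist(W^n,\cE)\to0$. By concentration of rooted densities, $\Delta_t(X_n(0),W^n)\to0$. Lemmas \ref{lem_merge} and \ref{lem_complex} now show that $X_n(0)$ is attracted to $\cE$ and that $\|K^n_0-W^n\|\to0$.

\emph{The limit.} Take labels $g_x\in\R^d$ and put $\theta_x=\sum_yw(y)Y(x,y)g_y$, a linear function of $Z_x$. On $\cE$ we have $\theta_x=Bu_x$, where $B=d\sum_yw(y)g_yu_y^\top$. Hence
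\[ \Theta:=\sum_xw(x)\theta_x\theta_x^\top=BB^\top/d,\qquad Y(x,y)=\theta_x^\top\Theta^{-1}\theta_y . \]
So the condition $\Theta\ge I/(2d)$ defines a chart. Label each vertex by its position in $K^n_0$. Then initially $B=I$, and by \eqref{short} Theorem \ref{thm_diffusion} applies on some interval $[0,s_0]$.

Applying an orthogonal map to all labels does not change $\nu_0$. By uniqueness, the limiting law is orthogonally invariant. So $\Theta_s=r_s^2I/d$, where $r_s$ is Lipschitz in $s$. The identity $Y(x,x)=d$ gives $|\theta_s|=r_s$. Thus $u(s)=\theta_s/r_s$ is uniform on the sphere, and $\hat W_s=W_*$.

To compute the covariance, perturb the row $f$ of a point $x$ of weight zero, and put $v=\sum_zw(z)f(z)u_z$. Then $P(x,y)=d\langle v,u_y\rangle$ and $h(x)=|v|^2-1$, and \eqref{Yflow} gives
\[ \dot v=-\big(h(x)+2\Lambda h(x)^2\big)v . \]
So $\Phi$ places $x$ at $v/|v|$. The derivative of this position in $W(x,z)$ is $\lambda^{-1}w(z)(u_z-\langle u_z,u_x\rangle u_x)$. The pair $xz$ changes at rate $2K(1-K)=\frac12-\frac18\langle u_x,u_z\rangle^2$. By \eqref{cov}, $u(s)$ has covariance $\sigma^2(I-uu^\top)$ with
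\[ \sigma^2=\lambda^{-2}\Big(\frac1{2d}-\frac1{8d(d+2)}\Big)=8d-\frac{2d}{d+2}. \]

The drift of $u(s)$ is an orthogonally equivariant function of $u(s)$, so it is parallel to $u(s)$. It is then fixed by the constraint $|u(s)|=1$. Hence $u(s)$ is the stated Brownian motion. Theorem \ref{thm_diffusion}(iii) gives the joint convergence for $m$ vertices on $[0,s_0]$. Since $\hat W_{s_0}=W_*$, we can restart with the same $s_0$, and (c) follows.\qed

\end{document}
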